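\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Rate Region for\\ Interactive Secure Function Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two users with correlated inputs wish to compute a randomized function in $r$ rounds, each learning nothing beyond its own input and output. Data, Kurri, Ravi, and Prabhakaran determined when this is asymptotically possible, and at which rates of communication and common randomness. We give a short, self-contained proof of both characterizations. An elementary inequality bounds the leakage of any correct protocol by its excess total rate, so the privacy of our code follows by counting its bits. The code samples each round by an exponential race chosen by a shared seed. Its rates can be read off directly, without Fourier--Motzkin elimination, and no earlier coding theorem is invoked.
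\end{abstract}

\section{Introduction}

Yao~\cite{Yao} asked how two users who distrust each other can compute a function of their private data. Without computational assumptions, only some functions can be computed securely. Beaver~\cite{Beaver} and Kushilevitz~\cite{Kushilevitz} identified the deterministic ones, and Basu et al.~\cite{BKMN} determined the round complexity of randomized ones. In information theory, the rates needed for interaction without privacy were found by Kaspi~\cite{Kaspi} for source coding and by Ma and Ishwar~\cite{MaIshwar} for deterministic functions. Following Cuff~\cite{Cuff} and Gohari and Anantharam~\cite{GA}, Yassaee et al.~\cite{YGA} settled the case of randomized functions.

Data et al.~\cite{DKRP} joined these two lines of work. For honest-but-curious users with privacy required against both, they showed that asymptotic and one-shot perfect security are possible for the same functions, and they found the rate region. Their proof, the only one we know, adapts the random binning argument of~\cite{YGA}. It adds auxiliary shared randomness in every round and imposes $3r$ constraints that bring two joint distributions close. It then conditions the auxiliary randomness away while tracking both correctness and privacy, and removes $2r$ rate variables by Fourier--Motzkin elimination. Substantial steps of both the achievability and the converse are imported from~\cite{YGA}.

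We prove the same two theorems from first principles. There are three simplifications.
\begin{itemize}
\item \emph{Privacy follows from the rate.} A correct protocol leaks at most the amount by which its transcript entropy exceeds the sum-rate bound (Lemma~\ref{lem:leak}). This one inequality gives both the sum-rate converse and the privacy of our code.
\item \emph{One code serves all the rate trade-offs.} Given a one-shot protocol, we build a single code from a seed and $r$ labels. The four rate inequalities say that the labels fit in the messages and that the seed can be supplied in time. Each round is sampled from its exact law, so no approximation has to be carried from round to round.
\item \emph{The converse tracks two quantities.} The rates are bounded at the block level. Only the total leakage and one mutual information pass through single-letterization and alphabet reduction, instead of six quantities.
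\end{itemize}

The ingredients have earlier sources. Exponential races were used for coding by Li and El Gamal~\cite{LiElGamal}, and Lemma~\ref{lem:race} is a finite variant of the Poisson matching lemma of Li and Anantharam~\cite{LiAnantharam}, as used in their Wyner--Ziv code. Compressing a protocol round by round through shared sampling and hashing is due to Braverman and Rao~\cite{BR}. Letting a seed choose among a few samples of shared randomness is Newman's idea~\cite{Newman}. Our output estimate is a two-layer case of the covering lemma in~\cite{GA}, proved by the Jensen argument of~\cite{Hayashi,HouKramer}. The converse keeps the auxiliary variable of~\cite{Kaspi,DKRP}, reads it as a protocol as in~\cite{BR}, and applies Carath\'eodory's argument at each history (compare~\cite{BKMN}). The identities~\eqref{eq:ab}--\eqref{eq:c} and the argument for Theorem~\ref{thm:feas}(ii) are those of~\cite{DKRP}. Remark~\ref{rem:prior} gives the antecedents of Lemma~\ref{lem:leak}. Everything we use from these works is proved below.

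Section~\ref{sec:model} fixes the model. Section~\ref{sec:results} states the theorems and proves the leakage inequality, and Section~\ref{sec:disc} comments on its scope. The Appendix contains the complete proofs of the theorems.

\section{Problem Formulation and Definitions}\label{sec:model}

Fix a number of rounds $r\ge1$ and a p.m.f.\ $q=q_{XY}q_{Z_1Z_2|XY}$ on finite alphabets. Alice has input $X$ and output $Z_1$, and Bob has input $Y$ and output $Z_2$. We abbreviate
\[
A=(X,Z_1),\quad B=(Y,Z_2),\quad S=(X,Y),\quad Z=(Z_1,Z_2),\quad d=|\mathcal X||\mathcal Y||\mathcal Z_1||\mathcal Z_2|.
\]
Bold letters denote blocks of length $n$, and $\bX(t)$ is the $t$th coordinate of $\bX$. The $n$-fold product of a p.m.f.\ $p$ is $p^n$. Logarithms are binary.

\begin{definition}
In a \emph{protocol} of blocklength $n$, the users receive $(\bX,\bY)\sim q_{XY}^n$ and share an independent uniform variable $W$ on a finite set $\mathcal W$. They send messages $M_1,\dots,M_r$ from finite sets $\mathcal M_i$, Alice in odd rounds and Bob in even rounds, and then output $\bZ_1$ and $\bZ_2$. Each message and output is drawn from a kernel that depends on its author's input, on $W$, and on the earlier messages. The protocol has \emph{rates} $(R_0,R_{12},R_{21})$ if
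\[
\log|\mathcal W|\le nR_0,\qquad \sum_{i\text{ odd}}\log|\mathcal M_i|\le nR_{12},\qquad \sum_{i\text{ even}}\log|\mathcal M_i|\le nR_{21}.
\]
Its \emph{transcript} is $\Pi=(\Pi_1,\dots,\Pi_r)$, where $\Pi_1=(W,M_1)$ and $\Pi_i=M_i$ for $i>1$. Its \emph{error} is the $\ell_1$ distance between the law of $(\bS,\bZ)$ and $q^n$. Its \emph{leakage} is
\[
L=I(\Pi;\bB|\bA)+I(\Pi;\bA|\bB).
\]
\end{definition}

\begin{definition}
A sequence of protocols is \emph{secure} if its error and $L/n$ tend to zero. If such a sequence exists, $q$ is \emph{asymptotically securely computable}. The \emph{rate region} $\mathcal R(r)$ is the closure of the set of rate triples of secure sequences.
\end{definition}

This is the region called $\mathcal R_A^{AB\text{-pvt}}(r)$ in~\cite{DKRP}. Our converse allows arbitrary blocklengths, and our codes exist for all large $n$. We write $o(n)$ for $n$ times a quantity that vanishes along the sequence.

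\begin{definition}
A \emph{one-shot protocol} has $n=1$ and no common randomness; we write its messages as $U=(U_1,\dots,U_r)$. It is \emph{perfect} if its error and leakage are zero.
\end{definition}

The laws of one-shot protocols are exactly the p.m.f.'s with input marginal $q_{XY}$ that satisfy the Markov chains
\begin{gather}
U_i-(U_{<i},X)-Y\quad(i\text{ odd}),\qquad U_i-(U_{<i},Y)-X\quad(i\text{ even}),\label{eq:msg}\\
Z_1-(U,X)-B,\qquad Z_2-(U,Y)-A,\label{eq:out}
\end{gather}
since the kernels can be read off such a p.m.f. The perfect ones also have $(S,Z)\sim q$ and
\begin{equation}
U-A-B,\qquad U-B-A.\label{eq:priv}
\end{equation}
A protocol of any blocklength satisfies \eqref{eq:msg}--\eqref{eq:out}, with $\Pi$ in place of $U$ and blocks in place of letters.

We use three standard estimates.
\begin{itemize}
\item \emph{Continuity of entropy}~\cite[Theorem~17.3.3]{CT}. Two p.m.f.'s on $N$ points at $\ell_1$ distance $\epsilon\le1/2$ have entropies within $\epsilon\log(N/\epsilon)$. So when the error vanishes, every entropy or mutual information among $\bX,\bY,\bZ_1,\bZ_2$ is $n$ times its value under $q$, up to $o(n)$.
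\item \emph{Pinsker's inequality}~\cite[Lemma~11.6.1]{CT}. We have $\|P-Q\|_1^2\le(2\ln2)\,D(P\|Q)$.
\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. A sum of $n$ i.i.d.\ variables with values in an interval of length $C$ exceeds its mean by $t>0$ or more with probability at most $e^{-2t^2/(nC^2)}$.
\end{itemize}

\section{Feasibility and Rate Region}\label{sec:results}

Define, under $q$,
\[
a=I(X;Z_2|Y),\qquad b=I(Y;Z_1|X),\qquad c=I(Z_1;Z_2|X,Y).
\]
The following are Theorems~1 and~2 of Data et al.~\cite{DKRP}.

\begin{theorem}\label{thm:feas}
(i) The p.m.f.\ $q$ is asymptotically securely computable in $r$ rounds if and only if it has a perfect $r$-round protocol. In that case it has one with $|\mathcal U_i|\le d+1$ for all $i$.

(ii) If $q$ is asymptotically securely computable in $r$ rounds and $\operatorname{supp}\tilde q_{XY}\subseteq\operatorname{supp}q_{XY}$, then so is $\tilde q_{XY}q_{Z_1Z_2|XY}$.
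\end{theorem}

\begin{theorem}\label{thm:rate}
The region $\mathcal R(r)$ consists of the non-negative triples that satisfy
\begin{align}
R_{12}&\ge a,\label{eq:r1}\\
R_{21}&\ge b,\label{eq:r2}\\
R_0+R_{12}&\ge a+I(U_1;Z_1,Z_2|X,Y),\label{eq:r3}\\
R_0+R_{12}+R_{21}&\ge a+b+c\label{eq:r4}
\end{align}
for some perfect $r$-round protocol. This set is unchanged if we require $|\mathcal U_i|\le d+1$ for all $i$.
\end{theorem}

\begin{remark}
The alphabet bounds in~\cite{DKRP} are $d\prod_{j<i}|\mathcal U_j|$ plus a constant between $1$ and $5$. They are all at least $d+1$, so the statements above imply the original ones.
\end{remark}

Both halves of Theorem~\ref{thm:rate} use the following inequality.

\begin{lemma}\label{lem:leak}
Every sequence of protocols with vanishing error satisfies
\[
L\le H(\Pi)-n(a+b+c)+o(n).
\]
\end{lemma}

\begin{proof}
Expanding $I(\bA;\bB,\Pi)$ in two ways gives $I(\bA;\bB)+I(\Pi;\bA|\bB)=I(\Pi;\bA)+I(\bA;\bB|\Pi)$. Add $I(\Pi;\bB|\bA)$ to both sides and use \eqref{eq:out}:
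\[
L+I(\bA;\bB)=I(\Pi;\bA,\bB)+I(\bA;\bB|\Pi)\le H(\Pi)+I(\bX;\bY|\Pi).
\]
For odd $i$, \eqref{eq:msg} gives $I(\bX;\bY|\Pi_{\le i})\le I(\bX,\Pi_i;\bY|\Pi_{<i})=I(\bX;\bY|\Pi_{<i})$, and even rounds are symmetric. Hence $I(\bX;\bY|\Pi)\le I(\bX;\bY)$. Finally, $I(A;B)-I(X;Y)=a+b+c$ under $q$ by the chain rule, so continuity gives $I(\bA;\bB)-I(\bX;\bY)=n(a+b+c)+o(n)$.
\end{proof}

\begin{proof}[Proof sketch of Theorems~\ref{thm:feas} and~\ref{thm:rate}]
We simulate $n$ copies of a perfect protocol using about $na$ label bits from Alice, $nb$ from Bob, and a seed of $nc$ bits. By Lemma~\ref{lem:leak}, this code is private. Its first round reads only $nI(U_1;Z|S)$ bits of the seed. These must come from $W$ or from Alice, which explains \eqref{eq:r3}. Bob can help to supply the rest, which explains \eqref{eq:r4}. For the converse, we restrict a secure sequence to a random coordinate, shrink the message alphabets, and take a limit, obtaining a perfect protocol. The Appendix carries out these steps.
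\end{proof}

The lemma also expresses secure computability purely in terms of rates.

\begin{corollary}\label{cor}
The p.m.f.\ $q$ is asymptotically securely computable in $r$ rounds if and only if some sequence of $r$-round protocols has vanishing error and $R_0+R_{12}+R_{21}\to a+b+c$.
\end{corollary}

\begin{proof}
Such a sequence is secure by Lemma~\ref{lem:leak}. Conversely, Theorem~\ref{thm:feas} provides a perfect protocol, which has $I(U_1;Z|S)\le c$ by \eqref{eq:c} below. Theorem~\ref{thm:rate} then gives $(c,a,b)\in\mathcal R(r)$.
\end{proof}

\begin{remark}\label{rem:prior}
The identity in the proof of Lemma~\ref{lem:leak} underlies the relation between Wyner's common information and tension~\cite{PP}. The bound $I(\bX;\bY|\Pi)\le I(\bX;\bY)$ comes from secret-key agreement~\cite{AC,Maurer}, and a sum-rate bound without the leakage term appears in~\cite{GA}. For constant inputs, Corollary~\ref{cor} corresponds to the secure sampling criterion of Wang and Ishwar~\cite{WangIshwar}. Data et al.~\cite[Theorem~3]{DKRP} observed that optimal rates can force privacy: equality in \eqref{eq:r1}--\eqref{eq:r2} does so when $H(Z_1|S,Z_2)=H(Z_2|S,Z_1)=0$. Counting the common randomness as well removes this restriction, which is what lets us use the idea for achievability.
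\end{remark}

\section{Discussion}\label{sec:disc}

In the achievability proof, the privacy of the one-shot protocol is used only to evaluate three mutual informations, in \eqref{eq:ab}--\eqref{eq:c}. Any other correct code of the same total rate would be private too. Lemma~\ref{lem:leak} controls the sum of the two leakages, so it is suited to privacy against both users. We have not treated the one-sided variants or the variable-length results of~\cite{DKRP}.

\appendix[Proofs of Theorems~\ref{thm:feas} and~\ref{thm:rate}]

We begin with the rule for sending one message. Theorem~\ref{thm:rate} comes next, and Theorem~\ref{thm:feas} then follows from its converse.

A \emph{table} on a finite set gives each element $v$ a clock $\xi_v\sim\mathrm{Exp}(1)$ and a uniform label $h_v\in\{0,1\}^\ell$, all independent. In a \emph{race} on this table, a speaker holding a p.m.f.\ $P$ picks the element $V$ that minimizes $\xi_v/P(v)$, and sends $h_V$. A listener holding a p.m.f.\ $Q$ picks the element $\hat V$ that minimizes $\xi_v/Q(v)$ among those with the received label. Division by zero gives $\infty$, and ties are broken in a fixed order.

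\begin{lemma}\label{lem:race}
We have $V\sim P$. If $P(v),Q(v)>0$, then $\Pr(\hat V\ne v\mid V=v)\le2^{-\ell}P(v)/Q(v)$.
\end{lemma}

\begin{proof}
Let $P(v)>0$. Up to a null event, $V=v$ means that $\xi_w>\xi_vP(w)/P(v)$ for all $w\ne v$. Therefore $\Pr(V=v,\ \xi_v\in\mathrm dt)=e^{-t/P(v)}\,\mathrm dt$, which gives $\Pr(V=v)=P(v)$ and $\E[\xi_v\mid V=v]=P(v)$. Given $V=v$ and $\xi_v=t$, every other clock is a shifted $\mathrm{Exp}(1)$ variable, with density at most $1$. So an element $w\ne v$ has both $h_w=h_v$ and $\xi_w\le tQ(w)/Q(v)$ with probability at most $2^{-\ell}tQ(w)/Q(v)$. Sum over $w$ and average over $t$.
\end{proof}

All our error terms have the same form. If $J$ is a sum of $n$ i.i.d.\ copies of a fixed bounded variable, then
\begin{equation}
m\ge\E J+n^{2/3}\quad\Longrightarrow\quad\E\log\bigl(1+2^{J-m}\bigr)\to0.\label{eq:tail}
\end{equation}
Indeed, the integrand is always $O(n)$, and by Hoeffding's inequality it is at most $\log(1+2^{-n^{2/3}/2})$ outside an event of probability $e^{-\Omega(n^{1/3})}$.

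\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}}]
\textbf{Achievability.} Fix a perfect protocol with law $p$, and put $c_1=I(U_1;Z|S)$. By \eqref{eq:out} and \eqref{eq:priv},
\begin{gather}
I(X;U|Y)=I(X;U,Z_2|Y)=a,\qquad I(Y;U|X)=I(Y;U,Z_1|X)=b,\label{eq:ab}\\
I(U;Z|S)=I(U;Z_1|S)=I(U,Z_2;Z_1|S)=c.\label{eq:c}
\end{gather}
Let $\rho_i=I(X;U_i|Y,U_{<i})$ for odd $i$ and $\rho_i=I(Y;U_i|X,U_{<i})$ for even $i$. By \eqref{eq:msg} and \eqref{eq:ab}, the $\rho_i$ sum to $a$ over odd $i$ and to $b$ over even $i$. Set
\[
\ell_i=\lceil n\rho_i+n^{2/3}\rceil,\qquad k_1=\lceil nc_1+n^{2/3}\rceil,\qquad k=\lceil nc+n^{2/3}\rceil.
\]
By \eqref{eq:c} we have $k_1\le k$, with equality if $r=1$.

\smallskip
\emph{1) The code.} Suppose for now that the users share a uniform \emph{seed} $\Sigma\in\{0,1\}^k$, independent of the inputs. Call the first $k_1$ bits of a seed its \emph{prefix}. Draw a round-$1$ table for every possible prefix, and tables for rounds $2,\dots,r$ for every possible seed, all independently. A round-$i$ table is on $\mathcal U_i^n$ and has $\ell_i$-bit labels. These tables form the codebook $\cC$.

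Each user keeps a record $\bu=(\bu_1,\bu_2,\dots)$. In an odd round $i$ they run the race on the table selected by $\Sigma$. Alice speaks and Bob listens, with
\[
P=p^n(\,\cdot\mid\bX,\bu_{<i}),\qquad Q=p^n(\,\cdot\mid\bY,\bu_{<i}).
\]
Each uses its own record and appends the block it picks. In even rounds the roles are exchanged. At the end they draw their outputs from $p^n(\bz_1|\bX,\bu)$ and $p^n(\bz_2|\bY,\bu)$. Undefined conditional p.m.f.'s are chosen arbitrarily.

\smallskip
\emph{2) Correctness.} Consider the \emph{ideal run}, in which the listener is always handed the speaker's block. Let $\bU^\sigma$ be its record on input $\bS$ with seed $\sigma$. In this step, $\bU=\bU^\Sigma$ and $\bZ$ denotes the ideal outputs. Each round uses a fresh table, so Lemma~\ref{lem:race} gives $(\bS,\bU,\bZ)\sim p^n$ when we average over $\cC$.

With the same output coins, the real and ideal runs agree unless there is a \emph{miss}: a round $i$ in which the listener, starting from $\bU_{<i}$, does not pick $\bU_i$. In the ideal run, $J_i=\log\bigl(P(\bU_i)/Q(\bU_i)\bigr)$ is an i.i.d.\ sum. For odd $i$ its mean is $n[H(U_i|Y,U_{<i})-H(U_i|X,U_{<i})]=n\rho_i$ by \eqref{eq:msg}, and symmetrically for even $i$. Lemma~\ref{lem:race}, the inequality $\min\{1,t\}\le\log(1+t)$ for $t\ge0$, and \eqref{eq:tail} give
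\begin{equation}
\Pr(\text{miss})\le\sum_{i=1}^r\E\log\bigl(1+2^{J_i-\ell_i}\bigr)\to0.\label{eq:miss}
\end{equation}

For a fixed codebook, the ideal outputs have the conditional law $P_\cC(\bz|\bS)=2^{-k}\sum_\sigma p^n(\bz|\bS,\bU^\sigma)$. Now let $\cC$ be random and condition on $(\Sigma,\bS,\bU,\bZ)$. This does not affect the tables that $\Sigma$ does not select. So $\bU^\sigma$ has law $p^n(\cdot|\bS)$ if $\sigma$ and $\Sigma$ have different prefixes, and law $p^n(\cdot|\bS,\bU_1)$ if they are distinct but share a prefix. These two cases and the case $\sigma=\Sigma$ give
\[
\E\bigl[P_\cC(\bZ|\bS)\bigm|\Sigma,\bS,\bU,\bZ\bigr]\le q^n(\bZ|\bS)+2^{-k_1}p^n(\bZ|\bS,\bU_1)+2^{-k}p^n(\bZ|\bS,\bU).
\]
The variables
\[
K_1=\log\frac{p^n(\bZ|\bS,\bU_1)}{q^n(\bZ|\bS)},\qquad K=\log\frac{p^n(\bZ|\bS,\bU)}{q^n(\bZ|\bS)}
\]
are i.i.d.\ sums with means $nc_1$ and $nc$. By Jensen's inequality,
\begin{equation}
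\E\,D(q_{XY}^nP_\cC\,\|\,q^n)=\E\log\frac{P_\cC(\bZ|\bS)}{q^n(\bZ|\bS)}\le\E\log\bigl(1+2^{K_1-k_1}+2^{K-k}\bigr)\to0,\label{eq:cover}
\end{equation}
where the limit follows from \eqref{eq:tail} and $1+s+t\le(1+s)(1+t)$ for $s,t\ge0$.

Fix a codebook for which $\Pr(\text{miss}\mid\cC)+D(q_{XY}^nP_\cC\|q^n)$ is at most its mean. The error of the real run is at most $2\Pr(\text{miss}\mid\cC)+\|q_{XY}^nP_\cC-q^n\|_1$. This vanishes by \eqref{eq:miss}, \eqref{eq:cover} and Pinsker's inequality.

\smallskip
\emph{3) Rates.} Take a non-negative triple satisfying \eqref{eq:r1}--\eqref{eq:r4}. Since $\mathcal R(r)$ is closed, we may assume that all four inequalities are strict. After the labels, Alice and Bob have
\[
e_A=\lfloor nR_{12}\rfloor-\sum_{i\text{ odd}}\ell_i,\qquad e_B=\lfloor nR_{21}\rfloor-\sum_{i\text{ even}}\ell_i
\]
bits to spare. For large $n$, the four inequalities give, in order,
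\[
e_A\ge0,\qquad e_B\ge0,\qquad\lfloor nR_0\rfloor+e_A\ge k_1,\qquad\lfloor nR_0\rfloor+e_A+e_B\ge k.
\]
Fill the seed from left to right, stopping at $k$ bits. Use first up to $\lfloor nR_0\rfloor$ bits of common randomness, then up to $e_A$ fair coins that Alice attaches to $M_1$, and then up to $e_B$ fair coins that Bob attaches to $M_2$. Both users have the prefix in time for round~$1$, and the whole seed in time for round~$2$. If $r=1$, Bob supplies nothing, because $k_1=k$. So the code is a protocol with the required rates.

\smallskip
\emph{4) Privacy.} The transcript consists of the seed and the labels. Thus $H(\Pi)\le k+\sum_i\ell_i=n(a+b+c)+o(n)$, and Lemma~\ref{lem:leak} gives $L=o(n)$.

\medskip
\textbf{Converse.} In steps 1--3 we take any secure sequence, with no assumption on its rates, and construct a perfect protocol with
\begin{equation}
|\mathcal U_i|\le d+1\ \text{ for all }i,\qquad I(U_1;Z|S)\le\limsup\tfrac1nI(\Pi_1;\bZ|\bS).\label{eq:goal}
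\end{equation}

\smallskip
\emph{1) One coordinate.} Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put
\[
G=\bigl(T,\bX(>T),\bY(<T)\bigr),\qquad U_1=(G,\Pi_1),\qquad U_i=\Pi_i\ \ (i>1),\qquad(S,Z)=\bigl(\bS(T),\bZ(T)\bigr).
\]
This is the law of the following one-shot protocol. Alice draws $G$ and $W$, which are independent of $S$, and announces them in round~$1$. The users place their inputs at position $T$. Alice privately draws $\bX(<T)$ given $\bY(<T)$, and Bob privately draws $\bY(>T)$ given $\bX(>T)$. They run the block protocol and output coordinate $T$. Remembering these private draws does not violate \eqref{eq:msg}--\eqref{eq:out}. Indeed, after averaging over them, the probability of a partial run given $(x,y)$ is a product of one factor for each user, and each new message or output changes only its author's factor. The ratios of successive factors are the required kernels.

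The error of this protocol is at most that of the block protocol. Moreover,
\begin{align*}
H(\bB|\bA,\Pi)&=\textstyle\sum_tH\bigl(\bB(t)\bigm|\bB(<t),\bA,\Pi\bigr)\le nH(B|A,U),\\
H(\bA|\bB,\Pi)&=\textstyle\sum_tH\bigl(\bA(t)\bigm|\bA(>t),\bB,\Pi\bigr)\le nH(A|B,U),\\
H(\bZ|\bS,\Pi_1)&\le\textstyle\sum_tH\bigl(\bZ(t)\bigm|\bS,\Pi_1\bigr)\le nH(Z|S,U_1),
\end{align*}
because the conditioning in every summand includes $\bX(>t)$ and $\bY(<t)$. By continuity, $H(\bB|\bA)=nH(B|A)+o(n)$, and likewise for $H(\bA|\bB)$ and $H(\bZ|\bS)$. Subtracting, we find that the one-shot leakage is at most $L/n+o(1)$, and that $I(U_1;Z|S)\le\frac1nI(\Pi_1;\bZ|\bS)+o(1)$.

\smallskip
\emph{2) Small alphabets.} We reduce each alphabet to $d+1$ letters, preserving the law of $(S,Z)$ and the value of $I(U_1;Z|S)$, and not increasing the leakage. Let $p$ be the current law. Fix a history $v=u_{<i}$ of positive probability, and let $m$ range over the next messages with $p(m|v)>0$. Multiply the probability of every run beginning with $(v,m)$ by a weight $\lambda_m\ge0$, subject to the $d$ equations
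\begin{equation}
\sum_m\lambda_m\,p(v,m,s,z)=p(v,s,z)\qquad\text{for all }(s,z).\label{eq:weights}
\end{equation}
The result is again the law of a protocol. If Alice speaks in round $i$, summing \eqref{eq:weights} over $y$ and $z$ shows that $\lambda_m\,p(m|x,v)$ is a p.m.f.\ in $m$ whenever $p(x,v)>0$, and she uses it as her new kernel. The same holds for Bob.

The law of $(U_{<i},S,Z)$ is unchanged. So is the law of $(S,Z)$ given any surviving value of $U$, or of $U_1$. Hence the leakage and $I(U_1;Z|S)$ are affine in $\lambda$. Impose one more equation to preserve $I(U_1;Z|S)$. The admissible weights include $\lambda\equiv1$, and they are bounded because $\sum_m\lambda_m\,p(m|v)=1$. They therefore form a nonempty polytope, and we choose a vertex that minimizes the leakage. As there are only $d+1$ equations, this vertex has at most $d+1$ nonzero weights.

Do this at every history, for $i=1,\dots,r$ in that order; later steps leave earlier rounds untouched. Then number the messages that survive after each history from $1$ to at most $d+1$. This renames histories one-to-one, so it changes none of the quantities above.

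\smallskip
\emph{3) The limit.} The kernels of these one-shot protocols now lie in a fixed compact set, on which the error, the leakage and $I(U_1;Z|S)$ are continuous. Any limit point is a perfect protocol satisfying \eqref{eq:goal}.

\smallskip
\emph{4) Rates.} A triple in $\mathcal R(r)$ has a secure sequence with those rates up to $o(1)$. For this sequence, continuity, \eqref{eq:out} and \eqref{eq:msg} give
\[
na+o(n)=I(\bX;\bZ_2|\bY)\le I(\bX;\Pi|\bY)=\sum_{i\text{ odd}}I(\bX;\Pi_i|\bY,\Pi_{<i}).
\]
The $i$th summand is at most $\log|\mathcal M_i|$; for $i=1$ this uses the independence of $W$ and $\bS$. This proves \eqref{eq:r1}, and \eqref{eq:r2} follows in the same way from the even rounds. Adding $I(\Pi_1;\bZ|\bS)$ to both sides turns the first summand into
\[
I(\bX,\bZ;\Pi_1|\bY)\le\log|\mathcal W|+\log|\mathcal M_1|.
\]
Together with \eqref{eq:goal}, this proves \eqref{eq:r3}. Finally, \eqref{eq:r4} follows from Lemma~\ref{lem:leak}, since $L\ge0$ and $H(\Pi)\le\log|\mathcal W|+\sum_i\log|\mathcal M_i|$.
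\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:feas}}]
\emph{Part (i).} Running a perfect protocol independently on every coordinate gives zero error and zero leakage at every blocklength. The other direction, with the alphabet bound, is steps 1--3 of the converse above.

\emph{Part (ii).} Run a perfect protocol for $q$ on inputs drawn from $\tilde q_{XY}$. For each $s$ in the new support, the law of $(U,Z)$ given $S=s$ is unchanged. So the error is zero, and $p(u|s,z)$ is unchanged on the new support of $(S,Z)$. Condition \eqref{eq:priv} says that, on the old support, $p(u|s,z)$ is a function of $(u,x,z_1)$ and also a function of $(u,y,z_2)$. This remains true on a subset. The protocol is therefore still perfect, and part~(i) applies.
\end{proof}

\end{document}
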